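\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\opi}{\overline{\pi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

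\title[Higher $p$-densities]{Higher $p$-densities, cohomology of exponential sums and Artin-Schreier hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a finite set $D\subset\N^r$ two sequences of higher $p$-densities, both starting with Blache's $p$-density. The first bounds the valuation of every Frobenius eigenvalue, in each degree, on the $\ell$-adic cohomology of every exponential sum with exponents in $D$. The bounds are optimal when $D$ is stable under coordinate projections. The second gives the optimal bounds, for every $D$, for polynomials which are general among those with the same monomials. As an application we compute the least slopes of Artin-Schreier hypersurfaces of bounded degree, in every dimension and characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Divisibility theorems over finite fields come in two forms. The first concerns numbers of points and exponential sums. After the theorems of Ax \cite{ax} and Katz \cite{ka}, Sperber \cite{sp} showed that the sum $S_q(f)$ attached to a polynomial of degree $d$ in $r$ variables over $\F_q$ has $q$-adic valuation at least $r/d$. Adolphson and Sperber \cite{as} refined this with the Newton polyhedron. The characteristic $p$ entered the bounds in \cite{mm} and \cite{msck}. Blache \cite{bl1} then defined the $p$-density $\pi_p(D)$ of the set $D$ of exponents, and proved the optimal inequality
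\begin{equation}\label{blache}
v_q(S_q(f))\geq\pi_p(D).
\end{equation}
It has since been refined to a congruence for the $L$-function \cite{bl2} and extended to twisted sums \cite{ph}. The density of $\{1,\dots,d\}$ is known from \cite{sz} for $p=2$ and from \cite{bl3} for odd $p$.

\medskip

The second form concerns the eigenvalues of Frobenius on each cohomology group. It is stronger, since eigenvalues can cancel in the trace formula, and since the divisibility may grow with the cohomological degree. Esnault and Katz \cite{ek} put the Ax-Katz theorem in this form. Their bounds were improved in \cite{ew}, \cite{rs}, \cite{wz2}, and for rigid cohomology in \cite{wz1}. These results are expressed in terms of the degrees of the equations, and involve neither $p$ nor the monomials which occur.

\medskip

In this paper we put (\ref{blache}) in the second form. Let $\cL_f$ be the Artin-Schreier sheaf of $f$. Its compactly supported cohomology lies in the degrees $r+j$, $0\leq j\leq r$. We define rational numbers $\pi_{p,j}(D)\leq\opi_{p,j}(D)$, both equal to $\pi_p(D)$ for $j=0$. We show that for \emph{every} $f$ with exponents in $D$, however degenerate, each eigenvalue $\alpha$ in degree at least $r+j$ satisfies
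\begin{equation}\label{intro}
v_q(\alpha)\geq j+\pi_{p,j}(D).
\end{equation}
For $j=0$ this implies (\ref{blache}), and it is optimal for all $D$. It is optimal for every $j$ when $D$ is stable under coordinate projections, for instance when it is defined by bounds on total, partial or weighted degrees. For arbitrary $D$, we prove that $j+\opi_{p,j}(D)$ is the optimal bound for polynomials which are general among those with the same monomials. The optimal bound for all polynomials lies between these two numbers. We do not determine it for arbitrary $D$, and two examples show that neither number gives it in general.

\medskip

We deduce a Chevalley-Warning-Ax-Katz theorem for each cohomology group of an affine variety, which contains a cohomological version of the theorem of Moreno and Moreno \cite{mm}. For polynomials of degree at most $d$, we find that the right hand side of (\ref{intro}) is $j+\theta_p(\frac{r-j}{d})$, where $\theta_p$ is an explicit devil's staircase. We also get the optimal form of Sperber's bound over each finite field. This extends the density computations of \cite{sz} and \cite{bl3} to any number of variables.

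\medskip

In rigid cohomology, lower bounds of this kind can be read on Dwork's complex, as in \cite{wz1}. But rigid and $\ell$-adic cohomology are not known to have the same eigenvalues. We use instead an $\ell$-adic complex of the same shape, made from the unipotent sheaves of \cite{be}. The vanishing theorem it requires is a variant of the exactness of the Mellin transform of Gabber and Loeser \cite{gl}.

\medskip

Section \ref{s2} defines the higher densities and computes them for bounded degree. Section \ref{s3} constructs the complex. The main theorem and its consequence for varieties are in Section \ref{s4}, and Section \ref{s5} treats Artin-Schreier hypersurfaces.

\section{Higher $p$-densities}\label{s2}

Throughout, $p$ is a prime and $D\subset\N^r\setminus\{0\}$ is a finite set contained in no coordinate hyperplane. We write $[r]=\{1,\dots,r\}$, and $\sigma_p(n)$ for the sum of the base $p$ digits of $n$. The function $\sigma_p$ is subadditive and submultiplicative.

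\subsection{Modular equations and the definition of the densities}

\begin{definition}
A \emph{solution of length $m$} is a family $U=(u_e)\in\{0,\dots,p^m-1\}^D$, possibly zero, such that $\sum_e u_ee\equiv0 \bmod p^m-1$. It \emph{uses} the exponents $e$ with $u_e>0$. Its \emph{rank} $\rk U$ is the dimension of their span, and $J(U)\subset[r]$ is the set of coordinates on which one of them is nonzero. Its \emph{weight} and \emph{density} are
$$\sigma_p(U)=\sum_e\sigma_p(u_e),\qquad \pi(U)=\frac{\sigma_p(U)}{m(p-1)}.$$
\end{definition}

We always have $\rk U\leq|J(U)|$. By \cite[Proposition 2.1]{bl1}, the densities of the solutions with $J(U)=[r]$ have a minimum, which is the $p$-density $\pi_p(D)$.

\begin{definition}
For $T\subset[r]$ and $0\leq j\leq r$ we set, $U$ running over the solutions of all lengths,
\begin{align*}
\pi_p(D,T)&=\inf\{\pi(U):\ T\subset J(U)\},\\
\pi_{p,j}(D)&=\inf\{\pi(U):\ r-j\leq|J(U)|\}=\min_{|T|=r-j}\pi_p(D,T),\\
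\opi_{p,j}(D)&=\inf\{\pi(U):\ \rk U\leq r-j\leq|J(U)|\}.
\end{align*}
We call $D$ \emph{hereditary} if $D\cup\{0\}$ is stable under replacing a coordinate by $0$.
\end{definition}

\subsection{Properties of the densities}

\begin{lemma}\label{ops}
i/ Let $u_e\geq0$ be integers with $\sum u_ee\equiv0\bmod p^m-1$. There is a solution of length $m$ which uses the same exponents and has weight at most $\sum\sigma_p(u_e)$. A positive multiple of $p^m-1$ has digit sum at least $m(p-1)$.

ii/ If $J(U)\neq[r]$, there is a solution $U'$ of the same length with $J(U')\supsetneq J(U)$, $\rk U'\leq\rk U+1$ and $\pi(U')=\pi(U)+1$.
\end{lemma}

\begin{proof}
Replacing $p^mu'+u''$, where $0\leq u''<p^m$, by $u'+u''$ preserves positivity and the class modulo $p^m-1$, and does not increase $\sigma_p$. Iterating gives i/. For ii/, take $i\notin J(U)$ and $e\in D$ with $e_i>0$. Then $u_e=0$, and we replace it by $p^m-1$.
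\end{proof}

\begin{lemma}\label{props}
i/ The three infima are attained. Both $\pi_{p,j}(D)$ and $\opi_{p,j}(D)$ equal $\pi_p(D)$ for $j=0$, and $0$ for $j=r$.

ii/ The sequences $j+\pi_{p,j}(D)$ and $j+\opi_{p,j}(D)$ are nondecreasing.

iii/ If $D$ is hereditary and $j<r$, then $\pi_{p,j}(D)=\opi_{p,j}(D)=\min_{|T|=r-j}\pi_p(D\cap\N^T)$.
\end{lemma}

\begin{proof}
Lemma \ref{ops} ii/ gives assertion ii/. Applied repeatedly from $U=0$, it also shows that the sets in the definition are nonempty. Suppose $U\neq 0$ uses the set $E$, and $J(U)=J$. We may replace $U$ by a solution which realizes the $p$-density of $E\subset\N^J$: this preserves $J$ and raises neither rank nor density. There are finitely many $E$, whence i/.

Let $D$ be hereditary and $i\in J(U)$. For $e'\in D$, let $u'_{e'}$ be the sum of the $u_e$ over those $e$ which become $e'$ when their $i$-th coordinate is set to $0$. Lemma \ref{ops} i/ turns $(u'_{e'})$ into a solution $U'$ with $J(U')=J(U)\setminus\{i\}$ and $\pi(U')\leq\pi(U)$. So $\pi_{p,j}(D)$ is attained with $|J(U)|=r-j$, and then $\rk U\leq r-j$.
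\end{proof}

\subsection{The case of bounded degree}

Let $D_{r,d}=\{e\in\N^r:1\leq|e|\leq d\}$, where $|e|$ is the sum of the coordinates. For real $\rho,x\geq0$ set
$$h(\rho)=\Big(1-\frac1p\Big)\sum_{t\geq1}\frac{\lfloor t\rho\rfloor}{p^t},\qquad \theta_p(x)=\frac1{p-1}\min\{\rho\geq0:\ h(\rho)\geq x\}.$$
The function $h$ is increasing and right continuous, its jumps are at most $1/p$, and $h(\rho+p-1)=h(\rho)+1$. The next proof uses the classical extremal property of Sturmian words (compare \cite{bs}).

\begin{proposition}\label{stair}
For $D=D_{r,d}$, the least weight of a solution of length $m$ with $J(U)=[r]$ is $\lceil m(p-1)\theta_p(r/d)\rceil$. Consequently
$$\pi_{p,j}(D_{r,d})=\opi_{p,j}(D_{r,d})=\theta_p\Big(\frac{r-j}{d}\Big).$$
\end{proposition}

\begin{proof}
Let $U$ be such a solution, of weight $a$. Write $u_e=\sum_{t=1}^mu_{e,t}p^{m-t}$ in base $p$ and extend the digits periodically. Set $w_t=\sum_eu_{e,t}$ and $W_t=w_1+\dots+w_t$. A cyclic shift of the digits gives a solution with the same weight and exponents. Shifting by an index which maximizes $W_t-ta/m$, we may assume $W_t\leq\lfloor ta/m\rfloor$ for all $t$. Each coordinate of $\sum u_ee$ is at least $p^m-1$, so
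$$\frac rd\leq\frac{\sum_eu_e}{p^m-1}=\sum_{t\geq1}\frac{w_t}{p^t}=\Big(1-\frac1p\Big)\sum_{t\geq1}\frac{W_t}{p^t}\leq h(a/m).$$

Conversely let $a$ be an integer with $h(a/m)\geq r/d$. Put $w_t=\lfloor ta/m\rfloor-\lfloor(t-1)a/m\rfloor$ and $x_t=\sum_{i\geq1}w_{t+i}p^{-i}$. These sequences have period $m$, and $x_t=px_{t-1}-w_t$. Since $w_{t+1}+\dots+w_{t+i}\geq\lfloor ia/m\rfloor$, we have $x_t\geq h(a/m)\geq r/d$. Define integers
$$s_0=r,\qquad s_t=\max(r,\,ps_{t-1}-dw_t).$$
By induction $s_t\leq dx_t$ and $s_t\leq s_{t+m}$. So $(s_t)$ eventually has period $m$. After translating the index by a multiple of $m$ we have $s_m=s_0$, and $0\leq ps_{t-1}-s_t\leq dw_t$.

There is a coordinatewise nondecreasing map $\beta:\{r,r+1,\dots\}\to\N_{>0}^r$ with $|\beta(s)|=s$ and $\beta(ps)=p\beta(s)$. Indeed, go from $\beta(r)=(1,\dots,1)$ to $\beta(pr)=(p,\dots,p)$ by raising one coordinate at a time. Once $\beta$ is known up to $p^kr$, the rule prescribes it at the multiples of $p$ in $[p^kr,p^{k+1}r]$, and we fill the gaps in the same way.

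Now $p\beta(s_{t-1})-\beta(s_t)$ lies in $\N^r$ and has coordinate sum at most $dw_t$. Hence it equals $\sum_eu_{e,t}e$ with $u_{e,t}\in\N$ and $\sum_eu_{e,t}\leq w_t$. The integers $u_e=\sum_{t=1}^mu_{e,t}p^{m-t}$ satisfy $\sum u_ee=(p^m-1)\beta(s_0)$ and $\sum\sigma_p(u_e)\leq a$. Lemma \ref{ops} i/ gives the first assertion. The second follows on taking the infimum over $m$ and using Lemma \ref{props}.
\end{proof}

\section{A complex for exponential sums}\label{s3}

Fix a prime $\ell\neq p$, an isomorphism of $\Lambda=\overline{\Q}_\ell$ with $\overline{\Q}_p$, and a nontrivial character $\psi$ of $\F_p$. Sheaves are constructible $\Lambda$-sheaves, and cohomology is taken over $\overline{\F}_p$. The \emph{slopes} of a space with an action of the geometric Frobenius of $\F_q$ are the $q$-adic valuations of its eigenvalues. They are unchanged by extension of $\F_q$. For $E\subset D$ we identify $a\in\A^E(\overline{\F}_p)$ with $f=\sum_{e\in E}a_ex^e$, and we set
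$$H^i(f)=H^i_c(\A^r,\cL_f),\qquad S_q(f)=\sum_{x\in\F_q^r}\psi(\Tr_{\F_q/\F_p}f(x)).$$

\subsection{A resolution by unipotent sheaves}

Let $0\to\Lambda\to\cG_1\to\Lambda(-1)\to0$ be the Kummer extension on $\Gm$ over $\F_p$, and let $\cG_n=\mathrm{Sym}^n\cG_1$. Multiplication by the section $1$ embeds $\cG_{n-1}$ in $\cG_n$, with quotient $\Lambda(-n)$. Geometrically, $\cG_n$ is the space of polynomials of degree at most $n$ in a variable $\lambda$. The fundamental group acts through its quotient $\Z_\ell(1)\simeq\Z_\ell$ by translating $\lambda$, and the inertia group at $0$ has the same image. The derivation $N=d/d\lambda$ is a surjection $\cG_n\to\cG_{n-1}(-1)$, defined over $\F_p$, with kernel $\Lambda$.

Let $\cA_n$ be the (underived) direct image of $\cG_n$ on $\A^1$, and $\cB_n$ the extension by zero of $\cG_{n-1}$. The stalk of $\cA_n$ at $0$ is $\Lambda$, so we have exact sequences
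\begin{equation}\label{two}
0\to\Lambda\to\cA_n\xrightarrow{N}\cB_n(-1)\to0,\qquad 0\to\cB_{n+1}\to\cA_n\to\Lambda_{\{0\}}\to0.
\end{equation}
For $T\subset[r]$ let $\cE_{T,n}$ be the external product on $\A^r$ whose $i$-th factor is $\cA_n$ if $i\in T$ and $\cB_n$ otherwise. For a sheaf $\cF$ on $\A^r$ set
$$V^a_T(\cF)=\varinjlim_nH^a_c(\A^r,\cF\otimes\cE_{T,n}).$$
By cofinality we may use a separate index $n$ in each factor. The external product of $r$ copies of the first sequence is a resolution of $\Lambda$, with $\bigoplus_{|T|=r-b}\cE_{T,n}(-b)$ in degree $b$. It gives a Frobenius equivariant spectral sequence
\begin{equation}\label{ss}
E_1^{b,a}=\bigoplus_{|T|=r-b}V^a_T(\cF)(-b)\ \Longrightarrow\ H^{a+b}_c(\A^r,\cF).
\end{equation}
All these spaces are unions of finite dimensional Frobenius modules, so taking the part of a given slope is exact.

\begin{proposition}\label{van}
If the support of $\cF$ has dimension at most $\delta$, then $V_T^a(\cF)=0$ for $a>\delta$. If $\cF$ is lisse, then $V^a_T(\cF)=0$ for $a\neq r$.
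\end{proposition}

\begin{proof}
We prove the first assertion by induction on $r$, the case $r=0$ being clear. Let $\pr:\A^r\to\A^{r-1}$ forget $x_r$. Let $\cR^c_n$ be the result of applying $R^c\pr_!$ to the tensor product of $\cF$ with the last factor of $\cE_{T,n}$. The projection formula gives a Leray spectral sequence from the spaces $\varinjlim_nV^a_{T\setminus\{r\}}(\cR^c_n)$, $0\leq c\leq2$, to $V_T^{a+c}(\cF)$.

The support of $\cR_n^0$ has dimension at most $\delta$. That of $\cR^1_n$ has dimension at most $\delta-1$, since above it the support of $\cF$ has one-dimensional fibres. It remains to show that $\cR^2_n\to\cR^2_{n+k}$ is zero when $k$ bounds the ranks of the stalks of $\cF$.

Up to a twist, a stalk of $\cR^2_n$ is the space of coinvariants of $W\otimes\Lambda[\lambda]_{\leq n}$, where $W$ is a representation, of dimension at most $k$, of the fundamental group of a dense open subset of $\Gm$. Take $\gamma$ in this group acting by $\lambda\mapsto\lambda+1$. For any $c\in\Lambda^\times$, each polynomial of degree at most $n$ has the form $cP(\lambda+1)-P(\lambda)$ with $\deg P\leq n+1$. Putting $\gamma$ in triangular form on $W$, we get
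$$W\otimes\Lambda[\lambda]_{\leq n}\subset(\gamma-1)\big(W\otimes\Lambda[\lambda]_{\leq n+k}\big),$$
as required.

The sheaves $\cA_n$ and $\cB_n$ have no punctual sections. So for $\cF$ lisse, $\cF\otimes\cE_{T,n}[r]$ is perverse, and Artin's theorem \cite[4.1]{bbd} gives the vanishing for $a<r$.
\end{proof}

Write $V_T(f)=V_T^r(\cL_f)$. By (\ref{ss}), $H^{r+j}(f)$ is the $j$-th cohomology of a complex
\begin{equation}\label{cx}
K^0\to K^1\to\dots\to K^r,\qquad K^j=\bigoplus_{|T|=r-j}V_T(f)(-j).
\end{equation}

\subsection{The slopes of the complex}

We use Ax's expansion of the additive character, as in \cite{ax}, \cite{msck}. Let $Q=p^m$ and let $\omega$ be the Teichm\"uller character, with the convention $0^0=1$. On $\F_Q$ we have $\psi(\Tr z)=\sum_{u=0}^{Q-1}c_u\omega(z)^u$. Here $c_0=1$, $c_{Q-1}=-Q/(Q-1)$, and the other $c_u$ are Gauss sums divided by $Q-1$. Stickelberger's theorem gives $v_p(c_u)=\sigma_p(u)/(p-1)$. So $c_U=\prod_ec_{u_e}$ satisfies $v_Q(c_U)=\pi(U)$. Writing $\omega(a)^U=\prod_e\omega(a_e)^{u_e}$, we get
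\begin{equation}\label{ax}
S_Q(f)=\sum_{U\text{ of length }m}Q^{r-|J(U)|}(Q-1)^{|J(U)|}c_U\,\omega(a)^U.
\end{equation}

\begin{proposition}\label{slopes}
For every $f\in\A^D$ the slopes of $V_T(f)$ are at least $\pi_p(D,T)$. For some $f\in\A^D$ one of them equals $\pi_p(D,T)$.
\end{proposition}

\begin{proof}
Let $f$ be defined over $\F_q$. Deligne's integrality theorem \cite[5.2.2]{de} says that if the Frobenius eigenvalues on the stalks of a sheaf are algebraic integers, so are those on its compactly supported cohomology. It applies to $\cL_f\otimes(\cE_{T,n+1}/\cE_{T,n})(n)$. Hence
\begin{equation}\label{stab}
H^a_c(\A^r,\cL_f\otimes\cE_{T,n})\to V^a_T(\cL_f)\ \text{ is bijective on the parts of slope }<n.
\end{equation}
In particular $V_T(f)$ has only finitely many eigenvalues $\alpha$ of slope less than $n$, counted with multiplicity.

Write the trace formula for $\cL_f\otimes\cE_{T,n}$ over $\F_Q$, where $Q=q^k=p^m$, and take the $p$-adic limit in $n$. By (\ref{stab}) and Proposition \ref{van},
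$$\sum_\alpha\alpha^k=(-1)^r\sum_{x\in\F_Q^r}\psi(\Tr f(x))\prod_{i\in T}A(x_i)\prod_{i\notin T}B(x_i),$$
where $A(0)=1$, $B(0)=0$, and $A(x)=B(x)=1/(1-Q)$ for $x\neq0$. The sum $\sum_xB(x)\omega(x)^\nu$ is $-1$ if $Q-1$ divides $\nu$, and $0$ otherwise. The same holds for $A$, except that the sum is $0$ when $\nu=0$. Therefore
\begin{equation}\label{tr}
\sum_\alpha\alpha^k=\sum_{U\text{ of length }m,\ T\subset J(U)}c_U\,\omega(a)^U.
\end{equation}
So the series $\sum_{k\geq1}(\sum_\alpha\alpha^k)t^k$ converges for $v_q(t)>-\pi_p(D,T)$. It represents the meromorphic function $\sum_\alpha\alpha t/(1-\alpha t)$, which has a pole at each $1/\alpha$. This proves the bound.

Now take $q=Q=p^m$, where $m$ is the length of a solution realizing $\pi_p(D,T)$. The monomials $a^U$ are linearly independent functions on $\F_q^D$. So for some $a$ the sum (\ref{tr}) has valuation exactly $\pi_p(D,T)$, and then so does some $\alpha$.
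\end{proof}

The next two lemmas will serve to prove optimality.

\begin{lemma}\label{semi}
Suppose $V_T(f_0)$ has a slope less than $b$, for some $f_0\in\A^D$. Then every dense open $\Omega\subset\A^D$ contains an $f$ with the same property.
\end{lemma}

\begin{proof}
Suppose not, and fix $n>b$. Let $L$ be a line through $f_0$ meeting $\Omega$. Let $\mathcal M$ be the sheaf on $L\times\A^r$ formed by the $\cL_f\otimes\cE_{T,n}$, $f\in L$, and let $\cR^i$ be its higher direct images with compact support on $L$. Choose a dense open $L'\subset L\cap\Omega$ on which they are lisse. By (\ref{stab}) their stalks on $L'$ have slopes at least $b$.

The same then holds for $H^*_c(L',\cR^i)$. Indeed $H^0_c$ vanishes, $H^2_c(1)$ is a quotient of a stalk, and the Euler product of the $L$-function converges without zeros for $v_q(t)>-b$. Thus $H_c^{r+1}(L'\times\A^r,\mathcal M)$ has slopes at least $b$. But $H^r_c(L\times\A^r,\mathcal M)=0$ by Artin's theorem, so $H^r_c(\{f_0\}\times\A^r,\mathcal M)$ injects into that group. This contradicts (\ref{stab}).
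\end{proof}

\begin{lemma}\label{quot}
If the exponents of $f$ span a space of dimension at most $r-j$, then $V_{[r]}(f)(-j)$ is a quotient of the cokernel of $K^{j-1}\to K^j$.
\end{lemma}

\begin{proof}
Put $V=V_{[r]}(f)$. Let $N_1,\dots,N_r$ be the operators induced by $N$ in each factor, on $V$ and on $V_\emptyset(f)$. For $i\in T$ the map $V_{T\setminus\{i\}}(f)\to V_T(f)$ is surjective, by the second sequence in (\ref{two}) and Proposition \ref{van} for the hyperplane $x_i=0$. So $K^\bullet$ maps onto the Koszul complex of $(V;N_1,\dots,N_r)$, whose term of degree $j$ is $\mathrm{Hom}(\bigwedge^j\Z^r,V(-j))$.

Let $v\in\Z^r$ be primitive and orthogonal to the exponents of $f$. We claim that $N_v=\sum v_iN_i$ vanishes on $V_\emptyset(f)$, hence on its quotient $V$. Geometrically, $V_\emptyset(f)$ is the cohomology of $\Gm^r$ with coefficients in $\cL_f\otimes\Lambda[\lambda_1,\dots,\lambda_r]$. A monomial change of coordinates acts linearly on the $\lambda_i$, so we may assume that $v=(1,0,\dots,0)$ and that $f$ does not involve $x_1$. Each $H^i_c(\Gm,\cG_n)$ has dimension at most $1$, since $H^0_c=0$, $\dim H^2_c=1$ and the Euler characteristic is $0$. The nilpotent operator $N$ therefore kills it, and the K\"unneth formula gives the claim.

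Choose $j$ independent such vectors. Evaluation at their exterior product maps the Koszul term of degree $j$ onto $V(-j)$, and kills the coboundaries.
\end{proof}

\section{Valuation of Frobenius eigenvalues}\label{s4}

Let $\mu_j(f)$ be the least slope of $\bigoplus_{i\geq r+j}H^i(f)$, or $+\infty$ if this space is zero. Here is our main result.

\begin{theorem}\label{main}
Let $0\leq j\leq r$.

i/ Every $f\in\A^D$ satisfies $\mu_j(f)\geq j+\pi_{p,j}(D)$.

ii/ Some $f\in\A^D$ satisfies $\mu_j(f)\leq j+\opi_{p,j}(D)$. In particular the bound in i/ is attained if $j=0$, or if $D$ is hereditary.

iii/ For all small enough dense open subsets $\Omega_E\subset\A^E$, $E\subset D$, we have
$$\inf\Big\{\mu_j(f):\ f\in\bigcup_{E\subset D}\Omega_E\Big\}=j+\opi_{p,j}(D).$$
\end{theorem}

\begin{proof}
Assertion i/ follows from (\ref{cx}), Proposition \ref{slopes} and Lemma \ref{props} ii/. We abbreviate $\opi_{p,j}(D)$ to $\opi_j$.

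\medskip

\emph{Proof of ii/, and of the upper bound in iii/.} We use descending induction on $j$. For $j=r$ take $f=0$. If $\opi_j=\opi_{j+1}+1$, the case $j+1$ gives the result. So assume $\opi_j<\opi_{j+1}+1$.

Let $U$ realize $\opi_j$, let $E$ be the set it uses, and put $J=J(U)$, $j'=|J|-(r-j)$. We first regard $f\in\A^E$ as a polynomial on $\A^J$, with complex $K^\bullet$. A solution $U'$ with exponents in $E$ has rank at most $r-j$. Its density is therefore at least $\opi_j$ if $|J(U')|\geq r-j$, and it is at least $\opi_{j+1}$ if $|J(U')|=r-j-1$. By Proposition \ref{slopes}, for all small $\epsilon>0$ and all $f\in\A^E$, the slopes of $K^{j'+1}$ exceed $j'+\opi_j+\epsilon$.

Suppose $V_J(f)$ has a slope $s<\opi_j+\epsilon$. By Lemma \ref{quot}, $j'+s$ is a slope of the cokernel of $K^{j'-1}\to K^{j'}$. It is not a slope of $K^{j'+1}$, so it occurs in $H_c^{|J|+j'}(\A^J,\cL_f)$. Taking the product with $\A^{r-|J|}$, we see that $j+s$ is a slope of $H^{r+j}(f)$. Proposition \ref{slopes} provides an $f$ with $s\leq\opi_j$, which proves ii/. Lemma \ref{semi} then provides an $f\in\Omega_E$ with $s<\opi_j+\epsilon$.

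\medskip

\emph{Proof of the lower bound in iii/.} Fix $E\subset D$. Let $\iota:\A^r\to\A^E$ be the map $x\mapsto(x^e)_{e\in E}$, and let $C=R\iota_!\Lambda$. For $f$ with coefficients $a\in\A^E$ we have $H^*(f)=H^*_c(\A^E,C\otimes\cL_{a\cdot z})$.

Call $F\subset E$ a \emph{face} if some $v\in\Z^r$ has $v\cdot e=0$ on $F$ and $v\cdot e>0$ on $E\setminus F$. These correspond to the faces of the cone spanned by $E$. Let $\rho_F$ be the rank of $F$, and $J_F$ the set of coordinates on which some element of $F$ is nonzero. Let $i_F:\Gm^F\times\{0\}\to\A^E$ be the inclusion. The closure of the image of $\iota$ is a toric variety, which meets only the coordinate strata indexed by faces. So $C$ is an iterated extension of the complexes $Ri_{F*}i_F^!C$, $F$ a face.

We use the contraction lemma (\cite{spr}, \cite{br}): if $\Gm$ acts on $Z\times\A^n$ trivially on $Z$ and with positive weights on $\A^n$, then $i^!\simeq R\pr_!$ on equivariant complexes, where $i$ is the zero section and $\pr$ the projection to $Z$. Apply it to $\Gm^F\times\A^{E\setminus F}$, with the action given by $v$. It identifies $i_F^!C$ with the direct image with compact support of $\Lambda$ under
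$$\Gm^{J_F}\times\A^{r-|J_F|}\to\Gm^F,\qquad x\mapsto(x^e)_{e\in F}.$$
In suitable monomial coordinates this map is the projection $\Gm^{\rho_F}\times Z_F\to\Gm^{\rho_F}$ followed by a finite map $\kappa$, where $Z_F=\Gm^{|J_F|-\rho_F}\times\A^{r-|J_F|}$. Let $P_F$ be the derived direct image of $\kappa_*\Lambda$ under $\Gm^F\subset\A^F$, and set
$$W_F(a)=R\Gamma_c(\A^F,P_F\otimes\cL_{a\cdot z}).$$
This complex depends only on $F$ and $(a_e)_{e\in F}$. We have shown that $R\Gamma_c(\A^r,\cL_f)$ is an iterated extension of the $W_F(a)\otimes R\Gamma_c(Z_F,\Lambda)$. Taking traces over $\F_Q$,
$$S_Q(f)=\sum_FQ^{r-|J_F|}(Q-1)^{|J_F|-\rho_F}\Tr(\mathrm{Frob}_Q\,|\,W_F(a)).$$

This identity and (\ref{ax}) both hold with $E$ replaced by any of its faces. By induction on $F$, the term indexed by $F$ is the sum of the terms of (\ref{ax}) for which $F$ is the least face containing the exponents used by $U$. Such a $U$ has $\rk U\leq\rho_F$. It also has $J(U)=J_F$, because each set $\{e\in E:e_i=0\}$ is a face. Hence
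\begin{equation}\label{face}
v_Q\big(\Tr(\mathrm{Frob}_Q\,|\,W_F(a))\big)\geq\opi_j\qquad\text{whenever }\rho_F\leq r-j\leq|J_F|.
\end{equation}

Since $\Gm^F\subset\A^F$ is an affine open immersion, $P_F[\rho_F]$ is perverse \cite[4.1]{bbd}. So is its Fourier transform \cite[1.3.2.3]{la}. Thus for $a$ in a dense open $\Omega_E$, each $W_F(a)$ is concentrated in degree $\rho_F$. As in the proof of Proposition \ref{slopes}, the bound (\ref{face}) then passes from its traces to its slopes. Finally $H_c^{r+j-\rho_F}(Z_F,\Lambda)$ is pure of slope $j$, and vanishes unless $\rho_F\leq r-j\leq|J_F|$. So for every $j$ and every $f\in\Omega_E$, the slopes of $H^{r+j}(f)$ are at least $j+\opi_j$. We conclude by Lemma \ref{props} ii/.
\end{proof}

\begin{remark}
The eigenvalues are algebraic integers, and the isomorphism $\Lambda\simeq\overline{\Q}_p$ is arbitrary. So i/ says that they are divisible by $q^{j+\pi_{p,j}(D)}$ as algebraic integers.
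\end{remark}

We now show that the infimum of $\mu_j$ on $\A^D$ can differ from either bound.

\begin{example}
Let $p$ be odd and $D=\{(3,1),(1,3)\}$. The solution $(\frac{p-1}2,\frac{p-1}2)$ gives $\pi_{p,1}(D)\leq\frac12$. But $H^3(f)=0$ for all $f=ax^3y+bxy^3$. If $ab\neq0$, the restriction of $f$ to $\Gm^2$ is the pull-back of $az_1+bz_2$ by an isogeny of degree $8$; its cohomology is in degree $2$, and the axes have no $H^3_c$. If exactly one coefficient is nonzero, integrating the linear variable leaves only $H^2$. If $f=0$ there is only $H^4$. So the least value of $\mu_1$ is $2>1+\pi_{p,1}(D)$.
\end{example}

\begin{example}
We use the Hesse pencil to construct an $f$ with $\mu_1(f)<1+\opi_{p,1}(D)$. Let $\zeta$ be a primitive cube root of unity, $L_i=1+\zeta^ix_1+\zeta^{2i}x_2$ and $B=1+x_1^3+x_2^3$. Then $L_1L_2L_3=B-3x_1x_2$. Let $D_0\subset\Z^6$ be the set of exponents of
$$f_0(y,x)=y_1L_1+y_2L_2+y_3L_3+y_4B,$$
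and call \emph{wall} a hyperplane spanned by elements of $D_0$.

No wall contains all the vectors $g(a,b)=(a,a,a,b,a+b,a+b)$. Indeed a wall is either one of the first four coordinate hyperplanes, or is spanned by exponents from all four terms of $f_0$. In the second case its fibre above $(0,0,0,1)$ is a line through a vertex of the triangle $(0,0),(3,0),(0,3)$, parallel to a side. Such a line misses $(1,1)$. We can thus choose integers $a,b$ and a prime $k>3$ which divides no value at $g(a,b)$ of a primitive integral equation of a wall. In particular $k\nmid ab$. Put $g=g(a,b)/k$, and take $p\equiv1\bmod 3k$.

Let $r=6+n$, let $D$ be the set of exponents of $f=f_0+z_1+\dots+z_n$, and let $M=\Z^r+\Z\,(g,\frac1k,\dots,\frac1k)$. By the choice of $k$:
\begin{center}
$(*)$\quad a point of $M$ in the span of a subset of $D$ of rank $<r$ lies in $\Z^r$.
\end{center}
Choose integral linear forms $l_0,\dots,l_6$ on $\Z^6$, positive on $D_0$, such that $l_1,\dots,l_6$ is a basis of the forms with $l(g)\in\Z$, and $l_0(g)\equiv-1/k\bmod\Z$. This is possible since $D_0$ lies in an open half-space. Let $t_1,\dots,t_n$ be the last $n$ coordinates. The forms
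$$l_1,\dots,l_6,\quad l_0+t_1,\quad (k-1)t_{i-1}+t_i\ \ (2\leq i\leq n)$$
are a basis of the dual of $M$, nonnegative on $D$. We take them as new coordinates. Then $D\subset\N^r$, and $f$ is a polynomial on an affine space whose torus has character group $M$.

By $(*)$, a solution of rank less than $r$ has entry $0$ or $p^m-1$ at each monomial $z_i$. Each $z_i$ involves at most two of the last $n-1$ new variables, and $f_0$ involves none. Hence $1+\opi_{p,1}(D)\geq n/2$.

The group $G=\mathrm{Hom}(M/\Z^r,\Gm)$ has order $k$ and preserves $f$. On each boundary stratum it lies, by $(*)$, in a connected torus preserving the restriction of $f$. So it acts trivially on the cohomology of that stratum. The nontrivial isotypic parts of $H^*(f)$ are thus those of the open torus, namely
$$H^*_c\big(\Gm^6,\cL_{f_0}\otimes\cL_{\chi((y_1y_2y_3)^ay_4^b(x_1x_2)^{a+b})}\big)\otimes H^1_c(\Gm,\cL_z\otimes\cL_{\chi(z)})^{\otimes n},$$
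for $\chi$ of order $k$, where $\cL_\chi$ is the Kummer sheaf. Choose $\chi$ whose Gauss sum has slope $1/k$.

Integrating the $y_i$ identifies the degree $7$ part of the first factor, up to a rank one twist, with $H^3_c(X,\phi^*\mathcal N)$. Here $X\subset\Gm^2$ is the complement of $BL_1L_2L_3=0$, the map $\phi=B/(x_1x_2)$ goes to $\A^1\setminus\{0,3\}$, and $\mathcal N$ is tame of rank one. The Euler characteristic of $\mathcal N^\vee$ is $-1$, so its $H^1$ is nonzero. It injects into $H^1(X,\phi^*\mathcal N^\vee)$, since $\phi$ is dominant. By duality $H^3_c(X,\phi^*\mathcal N)\neq0$. Thus $H^{r+1}(f)$ has a slope $c+n/k$ with $c$ independent of $n$. For large $n$ this is less than $n/2$.
\end{example}

We turn to varieties. Let $D_1,\dots,D_s\subset\N^r$ be finite nonempty sets whose union lies in no coordinate hyperplane. Put $D'=\bigcup_kD_k\times\{\epsilon_k\}\subset\N^{r+s}$, where $(\epsilon_k)$ is the standard basis of $\Z^s$. Let $X\subset\A^r$ be defined by $f_1=\dots=f_s=0$, where $f_k$ has its exponents in $D_k$.

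\begin{theorem}\label{cw}
i/ The slopes of $H^i_c(X,\Lambda)$ are at least $i-r+\min\pi_p(D',T\cup S)$. The minimum is over $T\subset[r]$ and $S\subset\{r+1,\dots,r+s\}$ with
$$|T|+|S|=2r-i,\qquad |S|\geq r-\dim X.$$

ii/ For $0\leq j\leq r+s$, the slopes in degrees at least $r-s+j$ are at least $j+\pi_{p,j}(D')-s$. If each $D_k$ is stable under replacing a coordinate by $0$, this bound is attained by some $X$.
\end{theorem}

\begin{proof}
Let $g=\sum y_kf_k$. The projection $\pr:\A^{r+s}\to\A^r$ satisfies $R\pr_!\cL_g=\Lambda_X(-s)[-2s]$. By (\ref{ss}) and Proposition \ref{van}, a slope of $H^i_c(X,\Lambda)$ occurs in some $V^a_T(\Lambda_X)(-b)$ with $b=r-|T|$ and $a=i-b\leq\dim X$. Now
$$V_T^a(\Lambda_X)(-s)=\varinjlim_nH_c^{a+2s}(\A^{r+s},\cL_g\otimes\pr^*\cE_{T,n}).$$
Apply our resolution in the variables $y$. It shows that this space is a subquotient of $\bigoplus_{|S|=s-c}V_{T\cup S}(g)(-c)$, where $c=a+s-r$. We have $|S|=r-a$ and $b+c-s=i-r$, so Proposition \ref{slopes} gives i/.

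The bound in ii/ is Theorem \ref{main} i/ for $g$. Assume the $D_k$ are stable, and let $U$ realize $\pi_{p,j}(D')$ with $|J(U)|$ minimal. Suppose $|J(U)|>r+s-j$. If $J(U)$ meets $[r]$, we can remove an index as in the proof of Lemma \ref{props} iii/. Otherwise $U$ uses only exponents $(0,\epsilon_k)$, and we can drop one. Hence $|J(U)|=r+s-j$, so $\pi_{p,j}(D')=\opi_{p,j}(D')$ and Theorem \ref{main} ii/ applies.
\end{proof}

The following corollary is a cohomological form of the bound in \cite{mm}.

\begin{corollary}
Suppose that $\sum_i\sigma_p(e_i)\leq w_k$ for each exponent $e$ of $f_k$, where $w_k\geq1$, and put $w=\max w_k$. Let $j=\max(0,i-\dim X)$. The slopes of $H^i_c(X,\Lambda)$ are at least
$$j+\max\Big(0,\ \frac{r-j-w_1-\dots-w_s}{w}\Big).$$
\end{corollary}

\begin{proof}
Let $D_k$ consist of the exponents of $f_k$ and those of degree one. Take $T,S$ as in the theorem, and $U$ of length $m$ with $T\cup S\subset J(U)$. Write $\pi(U)=\sum_k\delta_k$, where $\delta_k$ is the contribution of $D_k\times\{\epsilon_k\}$. The coordinates of $\sum u_ee$ in $T\cup S$ are positive multiples of $p^m-1$. By Lemma \ref{ops} i/, we get $\delta_k\geq1$ when $r+k\in S$, and $\sum w_k\delta_k\geq|T|$. Hence $\pi(U)-|S|\geq\max(0,(|T|-\sum w_k)/w)$.

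Put $b=r-|T|=i-r+|S|$, so that $b\geq j$. We obtain the announced bound with $b$ in place of $j$, and it is a nondecreasing function of $b$.
\end{proof}

\section{The first slopes of Artin-Schreier hypersurfaces}\label{s5}

Let $Y_f\subset\A^{r+1}$ be the hypersurface $y^p-y=f(x_1,\dots,x_r)$. Its cohomology is $H^i_c(Y_f,\Lambda)=\bigoplus_{c\in\F_p}H^i(cf)$, and the term $c=0$ contributes only in degree $2r$. A constant term in $f$ multiplies the eigenvalues by roots of unity, so it does not affect the slopes.

\begin{theorem}
Let $f$ run over the polynomials of degree at most $d$ in $r$ variables.

i/ Assume $d\geq2$ and $(p,d)\neq(2,2)$, and let $0\leq j<r$. The least slope which occurs in $H^{r+j}_c(Y_f,\Lambda)$, for $f$ over $\overline{\F}_p$, is exactly
$$j+\theta_p\Big(\frac{r-j}d\Big).$$

ii/ For every $d\geq1$ and every $q=p^m$, the least value of $v_p(S_q(f))$, for $f$ over $\F_q$, is exactly
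$$\frac{\lceil m(p-1)\theta_p(r/d)\rceil}{p-1}.$$
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{stair}, the number in i/ is the least slope in degrees at least $r+j$. It suffices to show that it increases strictly with $j$. Let $\rho=(p-1)\theta_p(x)$. Then $h(\rho+p-1)\geq x+1$, so the left limit of $h$ at $\rho+p-1$ is at least $x+1-\frac1p>x+\frac1d$. Thus $\theta_p(x+\frac1d)<\theta_p(x)+1$, as required.

For ii/ we argue as in \cite{msck}. The functions $a^U$ are linearly independent, so the least valuation of (\ref{ax}) is the least valuation of one of its coefficients. By Lemma \ref{ops} ii/ it is reached with $J(U)=[r]$, and Proposition \ref{stair} computes it.
\end{proof}

\begin{example}
For $p=2$ the function $h$ jumps from $\frac12$ to $1$ at $\rho=1$, so $\theta_2(3/5)=1$. For any quintic in three variables over a field $\F_q$ of characteristic $2$, all Frobenius eigenvalues are therefore divisible by $q$, and this is optimal. For the sums themselves, the bounds of \cite{sp} and \cite{mm} give the exponents $3/5$ and $3/4$.
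\end{example}

\begin{thebibliography}{99}

\bibitem{as} A. Adolphson, S. Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley-Warning}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem{ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964).

\bibitem{be} A. Beilinson, \emph{How to glue perverse sheaves}, in Lecture Notes in Math. 1289, Springer, 1987.

\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{bl1} R. Blache, \emph{$p$-density, exponential sums and Artin-Schreier curves}, arXiv:0812.3382.

\bibitem{bl2} R. Blache, \emph{Congruences for $L$-functions of additive exponential sums}, arXiv:1206.1387.

\bibitem{bl3} R. Blache, \emph{Valuations of exponential sums and Artin-Schreier curves}, arXiv:1502.00969.

\bibitem{br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

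\bibitem{bs} S. Bullett, P. Sentenac, \emph{Ordered orbits of the shift, square roots, and the devil's staircase}, Math. Proc. Cambridge Philos. Soc. 115 (1994).

\bibitem{de} P. Deligne, \emph{Th\'eor\`eme d'int\'egralit\'e}, SGA 7 II, Expos\'e XXI, \S5, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{ek} H. Esnault, N. Katz, \emph{Cohomological divisibility and point count divisibility}, Compos. Math. 141 (2005).

\bibitem{ew} H. Esnault, D. Wan, \emph{Divisibility of Frobenius eigenvalues on $\ell$-adic cohomology}, arXiv:2201.06013.

\bibitem{gl} O. Gabber, F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem{ka} N. Katz, \emph{On a theorem of Ax}, Amer. J. Math. 93 (1971).

\bibitem{la} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem{mm} O. Moreno, C. J. Moreno, \emph{Improvements of the Chevalley-Warning and the Ax-Katz theorems}, Amer. J. Math. 117 (1995).

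\bibitem{msck} O. Moreno, K. Shum, F. Castro, P. V. Kumar, \emph{Tight bounds for Chevalley-Warning-Ax-Katz type estimates, with improved applications}, Proc. London Math. Soc. 88 (2004).

\bibitem{ph} A. Phigareau, \emph{The $p$-powers dividing certain exponential sums}, arXiv:2604.26234.

\bibitem{rs} A. Rai, K. V. Shuddhodan, \emph{Perverse filtrations via Brylinski-Radon transformations}, preprint, 2023.

\bibitem{sz} J. Scholten, H. J. Zhu, \emph{Hyperelliptic curves in characteristic $2$}, Int. Math. Res. Not. (2002).

\bibitem{sp} S. Sperber, \emph{On the $p$-adic theory of exponential sums}, Amer. J. Math. 108 (1986).

\bibitem{spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo 31 (1984).

\bibitem{wz1} D. Wan, D. Zhang, \emph{Revisiting Dwork cohomology: visibility and divisibility of Frobenius eigenvalues in rigid cohomology}, arXiv:2207.12633.

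\bibitem{wz2} D. Wan, D. Zhang, \emph{Hodge and Frobenius colevels of algebraic varieties}, preprint, 2023.

\end{thebibliography}

\end{document}
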